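\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\inn}{\mathsf{in}}

\title{Lowering the dichromatic number by reversing double rays or edge-disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellis, Joó and Soukup showed that successive reversions of directed cycles, changing each edge at most twice, bring the dichromatic number of any digraph down to at most two. We strengthen their theorem and answer a question of Diestel: if directed double rays may be reversed as well, then every digraph can be made two-colourable with no monochromatic cycle or double ray. We also prove that every digraph has a family of pairwise edge-disjoint cycles whose reversal leaves dichromatic number at most nine, and at most four in the locally finite case. Whether edge-disjoint cycles can always achieve two remains open.
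\end{abstract}

\section{Introduction}

Reversing a directed cycle is a very mild change of an orientation, since it affects no in-degree or out-degree. Nevertheless, enough such changes make any digraph simple in terms of the following invariant of Neumann-Lara \cite{NL}.

\begin{defn}
The dichromatic number $\boldsymbol{\chi(D)}$ of a digraph $D$ is the least number of acyclic sets into which $V(D)$ can be partitioned.
\end{defn}

Charbit \cite{Ch} (see also \cite{CT}) proved that cycle reversions turn every finite digraph into one with dichromatic number at most two. Thomassé conjectured the same for infinite digraphs, where the sequence of reversions may be transfinite but has to change each edge only finitely often. Ellis and D.~T.~Soukup \cite{ES} settled the case of tournaments, and the full conjecture followed.

\begin{thm}[Ellis, Joó, Soukup \cite{EJS}]\label{EJS}
Every digraph can be turned into a digraph $D^*$ with $\chi(D^*)\le 2$ by a sequence of cycle reversions that changes each edge at most twice.
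\end{thm}

Their paper ends with two questions. By a \textbf{generalized cycle} we mean a directed cycle or a \textbf{double ray}, that is, a two-way infinite directed path.

\begin{ques}[Diestel, Question 9.2 in \cite{EJS}]\label{QD}
Can every digraph be transformed, by reversing generalized cycles, into one that has a two-colouring without monochromatic generalized cycles?
\end{ques}

\begin{ques}[Question 9.1 in \cite{EJS}]\label{QE}
Can the cycles in Theorem \ref{EJS} be chosen pairwise edge-disjoint?
\end{ques}

The first question was left open even for countable tournaments, and the second even for countable digraphs. We know of no later progress on either. Our first main result answers Diestel's question.

\begin{thm}\label{mainA}
In every digraph one can successively reverse generalized cycles, changing each edge only finitely often, so that the resulting digraph has a two-colouring without monochromatic generalized cycles.
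\end{thm}

For Question \ref{QE} we obtain an absolute bound, though not the bound two.

\begin{thm}\label{mainB}
Every digraph $D$ has a family of pairwise edge-disjoint directed cycles whose reversal yields a digraph $D^*$ with $\chi(D^*)\le 9$. If no two vertices of $D$ are joined by infinitely many edge-disjoint paths in both directions, for example if $D$ is locally finite, then $\chi(D^*)\le4$ can be achieved.
\end{thm}

Both results come from the next theorem, in which a linear order of the vertices is prescribed in advance. Applied to a maximal family of edge-disjoint cycles, its first part also gives Theorem \ref{EJS}.

\begin{thm}\label{ordered}
Let $H$ be the union of a family $\C$ of pairwise edge-disjoint generalized cycles, and let $<$ be any linear order of $V(H)$.
\begin{enumerate}
\item[(i)] There are a two-colouring of $V(H)$ and a generalized reversion sequence after which every monochromatic edge goes forward. If $\C$ consists of cycles, then the sequence can be chosen to consist of cycles and to change each edge at most twice.
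\item[(ii)] If $\C$ consists of cycles, then there are a nine-colouring of $V(H)$ and pairwise edge-disjoint cycles of $H$ after whose reversal every monochromatic edge goes forward. Four colours suffice if all local edge-connectivities of $H$ are finite.
\end{enumerate}
\end{thm}

Two colours do not suffice in (ii), as we show in Proposition \ref{example}. Hence a positive answer to Question \ref{QE} would have to exploit the choice of the order or the edges outside $H$.

Several of our tools have earlier sources. The finite step combines the folklore switching argument for maximum cuts with Hoffman's circulation theorem. Section \ref{sec:reach} adapts the local reachability method of \cite{EJS}. The sequences of models in Section \ref{sec:models} are Milovich's long $\omega_1$-approximation sequences \cite{Mi}, a variant of Davies trees (see \cite{SS}). Treating alternate finite layers separately is a familiar device in Borel combinatorics (see \cite{CM}), and our use of a third colour to control infinite cuts is in the spirit of Shelah and Milner \cite{SM}. Infinite cuts are also the main obstacle in the recent proof of Nash-Williams' orientation conjectures \cite{AMM}.

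Section \ref{sec:not} fixes the notation. Sections \ref{sec:finite} and \ref{sec:reach} contain the tools for part (i) of Theorem \ref{ordered}, and Sections \ref{sec:models} to \ref{sec:cuts} the additional ones for part (ii). The main results are derived in Section \ref{sec:main}. The example is in Section \ref{sec:example}, and Section \ref{sec:open} lists open problems.

\section{Notation}\label{sec:not}

\subsection*{Graphs and digraphs}
Digraphs may have parallel edges but no loops, and we identify them with their edge sets. Paths and cycles are directed unless we call them undirected. The \textbf{interior} of a path is the set of its vertices other than its ends. Components are those of the underlying graph. The sets of edges leaving and entering a vertex set $S$ are $\boldsymbol{\out_D(S)}$ and $\boldsymbol{\inn_D(S)}$, and their union is the \textbf{cut} of $S$. We call $S$ \textbf{balanced} in $D$ if $|\out_D(S)|=|\inn_D(S)|$.

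The \textbf{local edge-connectivity} $\boldsymbol{\lambda(u,v;D)}$ is the largest size of a system of edge-disjoint $u\to v$ paths. For infinite $\mu$, a maximal system shows that $\lambda(u,v;D)\ge\mu$ if and only if $|\out_D(S)|\ge\mu$ for all $S$ with $u\in S$ and $v\notin S$. We write $\boldsymbol{D/W}$ for the digraph obtained by identifying the vertices in $W$ and deleting loops. Quotients by a partition or by an equivalence relation are defined in the same way.

\subsection*{Set theory}
Elementary submodels are taken in $(\mathcal H(\Theta),\in)$ for a large regular cardinal $\Theta$; see \cite{So} for an introduction. Such a model $M$ contains every set definable from its elements, and it contains a witness for every true existential statement about its elements. If $A\in M$ and $|A|\subseteq M$, then $A\subseteq M$. This applies in particular to countable $A$.

The natural (Hessenberg) sum of ordinals is denoted by $\boldsymbol{\oplus}$. It is associative, commutative and strictly increasing in both arguments. Each ordinal is a natural sum of two ordinals in only finitely many ways. Every ordinal $\omega^\gamma$, and hence every infinite cardinal, is closed under $\oplus$. If $\theta$ is an infinite cardinal and $\beta<\theta$, then $\xi\oplus\beta<\xi+\theta$.

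\subsection*{Cycle reversions}
A \textbf{generalized reversion sequence} is a transfinite sequence in which each term is a generalized cycle of the current orientation and is then reversed. Each edge may occur in only finitely many terms. At a limit step, every edge takes its eventual direction.

Given a linear order of the vertices, an edge is \textbf{forward} if its tail precedes its head, and \textbf{backward} otherwise. A set $R\subseteq G$ \textbf{fits} a vertex colouring $c$ in $G$ if a monochromatic edge of $G$ belongs to $R$ exactly when it is backward. Reversing such an $R$ makes all monochromatic edges of $G$ forward.

\section{Maximum cuts and circulations}\label{sec:finite}

\begin{thm}[Hoffman \cite{Ho}]\label{hoffman}
Let $G$ be a finite digraph and $L\subseteq K\subseteq G$. Suppose that $|\inn_L(S)|\le|\out_K(S)|$ for every vertex set $S$. Then every vertex is balanced in some $R$ with $L\subseteq R\subseteq K$.
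\end{thm}

\begin{lem}\label{finite}
Let $G$ be a finite digraph with linearly ordered vertices, let $\mathcal P$ be a partition of $V(G)$ into balanced sets, and let $c_0:V(G)\to\Z_k$ with $k\ge2$. Then there are $c:V(G)\to\Z_k$ and $R\subseteq G$ such that $c-c_0$ is constant on each part, $R$ fits $c$, and each part is balanced in $R$. In each component of $G/\mathcal P$ we may prescribe one part on which $c=c_0$.
\end{lem}
\begin{proof}
Among the colourings that differ from $c_0$ by a constant on each part, let $c$ have the fewest monochromatic edges. Adding a constant on a whole component of $G/\mathcal P$ does not change the set of these edges, which takes care of the last sentence.

Let $S$ be a union of parts. Adding $1$ to $c$ on $S$ makes all monochromatic edges of the cut of $S$ bichromatic and affects no edge outside the cut. So at most half of the cut is monochromatic. As $S$ is balanced, this means at most $|\out_G(S)|$ edges. Let $L$ consist of the monochromatic backward edges, and let $K$ consist of all edges except the monochromatic forward ones. Then
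\[|\inn_L(S)|+|\out_{G\setminus K}(S)|\le|\out_G(S)|,\]
that is, $|\inn_L(S)|\le|\out_K(S)|$. Apply Theorem \ref{hoffman} in $G/\mathcal P$, and add the edges of $L$ that lie inside a part.
\end{proof}

The next fact is well known.

\begin{prop}\label{decomp}
A locally finite digraph in which every vertex is balanced can be partitioned into generalized cycles. If it is finite, these are cycles.
\end{prop}
\begin{proof}
The components are countable, and deleting a generalized cycle preserves the assumption. So it is enough to find a generalized cycle through a given edge $uv$. Suppose that $uv$ lies on no cycle. The set of vertices reachable from $v$ has an ingoing edge and no outgoing one, so it is infinite. By König's Lemma a ray starts at $v$, and similarly a backward ray ends at $u$. They are disjoint and form a double ray with $uv$.
\end{proof}

\section{Reversing approximable edge sets}\label{sec:reach}

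In this section $\C$ is a family of pairwise edge-disjoint generalized cycles, and $H=\bigcup\C$. A \textbf{circulation of} $\C$ is a subdigraph of the union of finitely many members of $\C$ in which every vertex is balanced. An edge set $R$ is \textbf{approximable by} $\C$ if for every finite $F\subseteq H$ some circulation $X$ of $\C$ satisfies $X\cap F=R\cap F$.

\begin{prop}\label{compact}
For every linear order of $V(H)$ there are a two-colouring $c$ and a set $R\subseteq H$ that fits $c$ and is approximable by $\C$.
\end{prop}
\begin{proof}
Let $G$ be the union of finitely many members of $\C$, and let $Y\subseteq V(G)$ be finite. Apply Lemma \ref{finite} with $k=2$ to the edges of $G$ that have an end in $Y$. The parts are the singletons of $Y$ and the set of all other vertices. Since $G$ is locally finite, compactness yields a two-colouring and a circulation $X\subseteq G$ that fits it in $G$.

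The approximable subsets of $H$ form a closed subset of $2^H$, namely the closure of the set of circulations. Fitting in a given $G$ is a closed condition on the pair $(c,R)$. A second application of compactness completes the proof.
\end{proof}

\begin{prop}\label{outside}
Let $M\ni\C$ be an elementary submodel with $|M|\subseteq M$. If $R$ is approximable by $\C$, then it is approximable by $\C\setminus M$.
\end{prop}
\begin{proof}
We close up every double ray through one common new point $\infty$, which we regard as a vertex in $M$. A \textbf{chain} is a finite subfamily of $\C$ whose union is connected in this sense. We need two facts about distinct vertices $u,v\in M$.

First, a chain containing $u$ and $v$ includes a unit flow from $v$ to $u$. By this we mean an edge set in which out-degree minus in-degree is $1$ at $v$, is $-1$ at $u$ and is $0$ elsewhere, with no condition at $\infty$. Indeed, take a shortest sequence of members leading from $v$ to $u$, and take in each member the arc from the point of entry to the point of exit.

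Second, if one chain containing $u$ and $v$ is disjoint from $M$, then infinitely many pairwise disjoint ones are. For $M$ contains a maximal set of pairwise disjoint chains containing $u$ and $v$. If this set had size at most $|M|$, then all its chains would be subsets of $M$, contrary to maximality.

Now let $F\subseteq\bigcup(\C\setminus M)$ be finite, and let $X$ be a circulation of $\C$ with $X\cap F=R\cap F$. Partition $X$ into generalized cycles and cut these at their vertices in $M$. Keep the finitely many pieces that meet $F$. An edge of a member of $\C\cap M$ has both ends in $M$ and would be a piece by itself. Hence the kept pieces lie in finitely many members of $\C\setminus M$.

A kept piece that is not a generalized cycle runs from some $u\in M$ to some other $v\in M$. The members that it meets form a chain containing $u$ and $v$ and disjoint from $M$. By the two facts, we can add a unit flow from $v$ to $u$ inside members of $\C\setminus M$ that avoid $F$, the kept pieces and the flows added before. Doing so for all these pieces gives a circulation of $\C\setminus M$ that agrees with $X$ on $F$.
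\end{proof}

\begin{lem}\label{reach}
If $R$ is approximable by $\C$, then some generalized reversion sequence for $H$ reverses exactly $R\cap H$. If $\C$ consists of cycles, then the sequence can be chosen to consist of cycles and to change each edge at most twice.
\end{lem}
\begin{proof}
We use induction on $\kappa=|\C|$. Suppose first that $\kappa$ is countable. Choose finite sets $\varnothing=F_0\subseteq F_1\subseteq\cdots$ with union $H$, and circulations $X_n$ with $X_0=\varnothing$ and $X_n\cap F_n=R\cap F_n$. Assume that exactly $X_n$ is reversed at present. The edges of $X_n\mathbin\triangle X_{n+1}$, with their present directions, satisfy the assumption of Proposition \ref{decomp}. Reversing the generalized cycles that it provides, we arrive at the orientation in which exactly $X_{n+1}$ is reversed. An edge of $F_n$ never changes after $X_n$ is reached, so the concatenation of these steps is as required.

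If $\C$ consists of cycles, then each $X_n$ is finite and we can arrange that $F_{n+1}\supseteq X_n$. Then an edge changes when it first enters some $X_n$, and at most once more.

For uncountable $\kappa$, let $M_0=\varnothing$ and take a continuous increasing chain $\langle M_\alpha:1\le\alpha<\kappa\rangle$ of elementary submodels that covers $\C$, with $\C,R\in M_1$, $M_\alpha\in M_{\alpha+1}$, $|M_\alpha|\subseteq M_\alpha$ and $|M_\alpha|<\kappa$. By Proposition \ref{outside}, $R$ is approximable by $\C\setminus M_\alpha$. By elementarity, it is then approximable by $(\C\setminus M_\alpha)\cap M_{\alpha+1}$. These families are smaller than $\C$ and partition it. Apply the induction hypothesis to each of them and concatenate.
\end{proof}

\section{A sequence of countable models}\label{sec:models}

In Sections \ref{sec:models} to \ref{sec:cuts}, $\C$ is a family of pairwise edge-disjoint cycles, $H=\bigcup\C$, and $V=V(H)$ is linearly ordered. All vertex sets are balanced in $H$ and in its quotients. We aim at a colouring and a fitting set $R$ to which the following theorem applies.

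\begin{thm}[Joó \cite{Jo}]\label{joo}
A digraph can be partitioned into directed cycles if and only if every vertex set is balanced in it.
\end{thm}

For an infinite regular cardinal $\mu$, write $\boldsymbol{u\sim_\mu v}$ if no cut of $H$ with fewer than $\mu$ edges separates $u$ and $v$. This is an equivalence relation, and for $u\ne v$ it means $\lambda(u,v;H)\ge\mu$. We abbreviate $\sim_{\aleph_0}$ to $\sim$ and call its equivalence classes simply \textbf{classes}. A \textbf{class edge} is an edge with both ends in one class. A finite edge set is \textbf{closed} if every class is balanced in it.

Lemma \ref{finite} produces closed sets. Their union can fail to be balanced only at cuts that split a class. We will repair this by putting enough bichromatic edges of such cuts into $R$.

Let $\kappa=|\C|+\aleph_0$. Fix an enumeration of $\C$ of length at most $\kappa$ and a well-order of $V$. For $\xi<\kappa$ we choose recursively a countable elementary submodel $M_\xi$, and we put
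\[W_\xi=V\cap\bigcup_{\beta<\xi}M_\beta,\qquad B_\xi=(V\cap M_\xi)\setminus W_\xi,\qquad \C_\xi=(\C\cap M_\xi)\setminus\bigcup_{\beta<\xi}M_\beta .\]
At the start of step $\xi$ the set $W_\xi$ is already coloured. We require $M_\xi$ to contain this colouring, the fixed objects above and $\langle M_\beta:\beta<\xi\rangle$. The colouring is then extended to $B_\xi$ by Lemma \ref{key} below.

Since $\xi\in M_\xi$, the sets $\C_\xi$ partition $\C$ and the sets $B_\xi$ partition $V$. An edge lies in a model exactly when its cycle does. At step $\xi$ we call an edge \textbf{old} if it lies in an earlier model, and \textbf{new} otherwise. Every edge with an end outside $W_\xi$ is new. The properties of $\oplus$ give the following.

\begin{obs}\label{sum}
Let $\xi,\beta<\kappa$ and $\eta=\xi\oplus\beta$. Then $\eta<\kappa$, $\xi,\beta\in M_\eta$ and $M_\xi\subseteq M_\eta$. If $\beta<\theta$ for an uncountable cardinal $\theta$, then $|W_\eta\setminus W_\xi|<\theta$.
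\end{obs}

\begin{prop}\label{old}
If the classes of $p,q\in W_\xi$ are joined in $H/{\sim}$ by an undirected path of new edges, then $p\sim q$.
\end{prop}
\begin{proof}
Suppose that $p\not\sim q$. The two vertices lie in one component of $H$, and every model containing one of them contains the first vertex of this component. So $p$ and $q$ are also joined by an undirected path of old edges. Hence $H/{\sim}$ has an undirected cycle containing both an old and a new edge.

Let the old edge lie in $M_\beta$, where $\beta<\xi$. Take a maximal subpath of the cycle that has no edge in $M_\beta$. Its ends are distinct classes, and both meet $M_\beta$. By elementarity they are separated by a finite cut contained in $M_\beta$. A finite cut splits no class, so the subpath has an edge in it, a contradiction.
\end{proof}

\begin{prop}\label{ends}
Let $\mu$ be an infinite regular cardinal and $x\notin W_\xi$. Suppose we are given $\mu$ edge-disjoint undirected paths from $x$ to $W_\xi$ whose interiors avoid $W_\xi$. Then all their ends lie in the class of $x$, and some end $p\in W_\xi$ satisfies $p\sim_\mu x$.
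\end{prop}
\begin{proof}
By Proposition \ref{old}, the ends in $W_\xi$ lie in one class. A finite cut cannot separate $x$ from all of them, so this is the class of $x$. For the second statement we may thus assume that $\mu$ is uncountable. We may also assume that there are $\mu$ distinct ends, since otherwise $\mu$ of the paths have the same end.

The Cantor normal form of $\xi$ divides $\xi$ into finitely many intervals $[\sigma,\sigma+\omega^\gamma)$, whose elements are the ordinals $\sigma\oplus\alpha$ with $\alpha<\omega^\gamma$. The models indexed by one of these intervals together contain a set $A$ of $\mu$ ends. Then $\omega^\gamma\ge\mu$.

Let $p\in M_{\sigma\oplus\alpha}$ and $q\in M_{\sigma\oplus\alpha'}$ be distinct elements of $A$, where $\alpha,\alpha'<\omega^\gamma$. For $\delta<\mu$, the ordinal $\eta=\sigma\oplus\alpha\oplus\alpha'\oplus\delta$ is below $\xi$, and $p,q\in M_\eta$. The vertices $p$ and $q$ are joined by an undirected path whose interior is nonempty and avoids $W_\eta$. By elementarity there is such a path with interior in $B_\eta$. Different values of $\delta$ give edge-disjoint paths, so $p\sim_\mu q$. A cut with fewer than $\mu$ edges therefore has all of $A$ on one side, and $x$ must be on that side too.
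\end{proof}

\section{The key lemma}\label{sec:key}

We now describe step $\xi$. Write $M,W,B$ for $M_\xi,W_\xi,B_\xi$, and enumerate $\C_\xi$ as $C_0,C_1,\dots$ (the list may be finite). Colours are pairs $c=(b,t)\in\Z_3\times\Z_3$. Let $w$ be the vertex of $H/W$ that stands for $W$; it is isolated if $W=\varnothing$. Put $U=B\cup\{w\}$.

Two edges of $H/W$ with ends in $U$ have the same \textbf{type} if they have the same tail and the same head, and their ends in $W$, if any, have the same colour. There are finitely many types between any two vertices of $U$. The edges of one type will be all monochromatic or all bichromatic.

Let $\nu$ be a cardinal of uncountable cofinality. A \textbf{fan} of size $\nu$ from $x$ to $y$ is a system of $\nu$ edge-disjoint $x\to y$ paths in $H/W$ such that their interiors are nonempty and avoid $w$, and each vertex lies in fewer than $\nu$ of these interiors.

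A \textbf{rank} is a natural number or a cardinal in $M$ of uncountable cofinality. For each rank $\rho$ we define an auxiliary digraph $\Gamma_\rho$ on $U$, whose edges we call \textbf{arcs}.
\begin{itemize}
\item For an uncountable rank $\nu$, the arcs of $\Gamma_\nu$ are the types with at least $\nu$ edges, together with one \textbf{free} arc $xy$ for each pair that has a fan of size at least $\nu$ from $x$ to $y$.
\item For $n<\omega$, we obtain $\Gamma_n$ from $\Gamma_{\aleph_1}$ by adding the types of the edges of the cycles $C_m$ with $m\ge n$.
\end{itemize}
These digraphs decrease as the rank grows. If a type has infinitely many edges, then these are class edges. Likewise, every path of a fan has its two ends in one class. When $w$ is involved, both facts follow from Proposition \ref{ends}.

\begin{prop}\label{kernel}
Let $u\neq v\in U$.
\begin{enumerate}
\item If $\nu$ is an uncountable rank and $\lambda(u,v;H/W)\ge\nu$, then $\Gamma_\nu$ has a $u\to v$ path.
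\item If $\lambda(u,v;H/W)$ is infinite, then $\Gamma_n$ has a $u\to v$ path for every $n<\omega$.
\item For every rank $\rho$, each arc of $\Gamma_\rho$ lies on a cycle of $\Gamma_\rho$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Take $\nu$ edge-disjoint $u\to v$ paths of equal length. We show by induction on this length that $H/W$ has a walk from $u$ to $v$ in which each step is a set of $\nu$ parallel edges or a fan of size $\nu$. The case of length one is trivial. If some vertex lies in $\nu$ of the interiors, then it has the same position on $\nu$ of the paths, and we split these paths there. Otherwise the paths whose interiors avoid $w$ form a fan. By elementarity the walk can be taken in $M$, and then its vertices are in $U$.

2. By elementarity, $M$ contains a $u\to v$ path of $H/W$ that is edge-disjoint from $C_0,\dots,C_{n-1}$. Each of its edges has an end in $B$ and hence lies on a member of $\C_\xi$.

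3. Local edge-connectivity is symmetric in $H/W$, so for uncountable $\rho$ we can use 1. In addition, each $C_m$ becomes a closed walk in $H/W$.
\end{proof}

Given $b:B\to\Z_3$, we call an arc \textbf{good} if it is free or if the two ends of its edges have different values of $b$.

\begin{prop}\label{level1}
There is $b:B\to\Z_3$ with the following property. Let $\rho$ be a rank, let $X\subseteq B$ be finite, and let $u,v$ lie in one component of $\Gamma_\rho$. Then $\Gamma_\rho$ has a $u\to v$ path on which every arc with both ends in $X\cup\{w\}$ is good.
\end{prop}
\begin{proof}
It is enough to ensure that $\out_{\Gamma_\rho}(S)$ contains a good arc whenever it is finite and nonempty. Indeed, let $S$ be the set of vertices reachable from $u$ along arcs that are good or have an end outside $X\cup\{w\}$. If $v\notin S$, then $\out_{\Gamma_\rho}(S)$ is finite and nonempty and has no good arc.

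By compactness we need only handle finitely many pairs $(S,\rho)$. For each of them choose a cycle of $\Gamma_\rho$ that leaves $S$, and process these cycles in order of non-increasing rank. We start with $b=0$ and maintain a partition of $U$, initially into singletons. Each part will be strongly connected by good arcs of the cycles considered so far.

Suppose the current cycle is not inside one part. Then some of its arcs form a cycle through distinct parts $Z_1,\dots,Z_r$, where $r\ge2$, and we may assume $w\notin Z_2\cup\dots\cup Z_r$. Add constants to $b$ on $Z_2,\dots,Z_r$ in turn so that these $r$ arcs become good. At most two constants are excluded each time, so this is possible, and good arcs inside parts stay good. Merge $Z_1,\dots,Z_r$ and repeat.

Once the cycle chosen for $(S,\rho)$ has been processed, its vertices are strongly connected by good arcs of $\Gamma_\rho$. One of these arcs leaves $S$, and it stays good later.
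\end{proof}

A \textbf{supply} is a set $\mathcal P\in M$ of paths of $H$ with both ends in $W$, such that their interiors are nonempty and avoid $W$, and no finite set meets all these interiors.

\begin{lem}\label{key}
The colouring $c$ can be extended to $B$, and $\bigcup\C_\xi$ can be partitioned into closed sets $P_n,G_n$ $(n<\omega)$, so that the following hold.
\begin{enumerate}
\item All edges of $P_n$ are bichromatic, and some closed set $R_n\subseteq G_n$ fits $c$ in $G_n$.
\item If $\nu$ is an uncountable rank and $u,v$ lie in one component of $\Gamma_\nu$, then $\Gamma_\nu$ has a $u\to v$ path all of whose arcs are free or bichromatic.
\item Suppose that $x\sim y$, where $x,y\in W\cup B$ have distinct images $u,v\in U$. Then for infinitely many $n$ there is a $u\to v$ path in $\Gamma_0$ each arc of which is a free or bichromatic arc of $\Gamma_{\aleph_1}$, or is the type of an edge of $P_n$.
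\item Every supply has a member that equals some $P_n$ and has its interior in $B$.
\end{enumerate}
If all classes are singletons, then the same holds with colours in $\Z_2\times\Z_2$.
\end{lem}
\begin{proof}
Properties 2, 3 and 4 consist of countably many tasks. List them, repeating each pair $(u,v)$ from 3 infinitely often. We start with the function $b$ from Proposition \ref{level1}. Later we only add constants to $b$ on sets $K\cap B$, where $K$ is a class disjoint from $W$. So a good type with infinitely many edges will remain good.

The function $t$ is defined gradually, and $X$ denotes the finite subset of $B$ on which it is defined at the moment. We also build finite families $\D_0\subseteq\D_1\subseteq\cdots$ with union $\C_\xi$, setting $\D_n=\varnothing$ for $n<0$. Round $n$ has three parts.

\medskip
\emph{Handling a task.} If $n$ is odd or no task is left, let $P_n=\varnothing$. Otherwise take the next task.

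For a task of kind 2, take the path given by Proposition \ref{level1} for $\nu$ and $X$. Define $t$ on its vertices outside $X\cup\{w\}$, one at a time, so that every non-free arc of the path at such a vertex becomes bichromatic. Each vertex has at most two values to avoid. Let $P_n=\varnothing$.

For a task of kind 3, choose $\rho<\omega$ so large that $C_m\notin\D_{n-1}$ for all $m\ge\rho$, and that every type in $\Gamma_\rho$ with both ends in $X\cup\{w\}$ has infinitely many edges. By Proposition \ref{kernel}, $u$ and $v$ lie in one component of $\Gamma_\rho$. Take a path from Proposition \ref{level1} and define $t$ along it as before. For each of its arcs outside $\Gamma_{\aleph_1}$, pick an edge of that type from some $C_m$ with $m\ge\rho$. Let $P_n$ consist of the picked edges. They are bichromatic.

To see that this $P_n$ is closed, represent each remaining arc by one of its edges or by one path of its fan. Together with $P_n$ these form a $u\to v$ walk in $H/W$ made of new edges. By Proposition \ref{old} and $x\sim y$, it becomes a closed walk in $H/{\sim}$. The representatives of arcs of $\Gamma_{\aleph_1}$ start and end in one class, so the walk stays closed when they are removed.

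For a task of kind 4, elementarity provides a member $P_n\in M$ of the supply whose interior avoids $X\cup V(\bigcup\D_{n-1})$. This interior lies in $B$. Define $t$ on it so that all edges of $P_n$ are bichromatic. By Proposition \ref{old}, $P_n$ is closed.

In every case $P_n\subseteq\bigcup(\C_\xi\setminus\D_{n-1})$.

\medskip
\emph{Choosing $\D_n$.} Let $Y=X\cup V(\bigcup\D_{n-1})$. Choose a finite $\D_n\supseteq\D_{n-1}$ that contains $C_n$ (if it exists) and the cycles meeting $P_n$, and such that
\begin{equation}\label{sep}
\text{no component of }\textstyle\bigl(\bigcup(\C_\xi\setminus\D_n)\bigr)/{\sim}\text{ contains two classes meeting }W\cup Y.
\end{equation}
This is possible for the following reason. By Proposition \ref{old}, each component of $(\bigcup\C_\xi)/{\sim}$ contains at most one class meeting $W$. So only finitely many pairs of classes have to be separated. For each such pair, take a finite cut of $H$ between the two classes and put into $\D_n$ the members of $\C_\xi$ that meet it.

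\medskip
\emph{Choosing $R_n$.} The set $G_n=\bigcup(\D_n\setminus\D_{n-1})\setminus P_n$ is closed. We apply Lemma \ref{finite} to $G_n$, with the partition induced by the classes.

If $n$ is even, we apply it to the function $b$ and require that the classes meeting $W\cup V(\bigcup\D_{n-2})$ keep their values. For any other class $K$ meeting $G_n$, we add the resulting constant to $b$ on all of $K\cap B$.

If $n$ is odd, we apply it to $t$, extended by $0$ to the rest of $V(G_n)$. We require that the classes meeting $W\cup X$ keep their values. The result defines $t$ on $V(G_n)$, and $X$ grows accordingly.

In both cases each component of $G_n/{\sim}$ contains at most one class that has to keep its values. This is \eqref{sep} for round $n-1$, or Proposition \ref{old} if $n=0$. We obtain a closed set $R_n$ that fits $b$ or $t$ in $G_n$. The values of that function on $V(G_n)$ never change again, so $R_n$ fits the final colouring $c=(b,t)$ in $G_n$.

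\medskip
After all rounds, set $t=0$ where it is still undefined. Properties 1 to 4 hold by construction. If all classes are singletons, then there are no tasks; for supplies this follows from Proposition \ref{old}. In that case we start with $b=0$ and use Lemma \ref{finite} with $k=2$.
\end{proof}

\section{The cuts of the reversed edge set}\label{sec:cuts}

Carry out all steps $\xi<\kappa$. Define $R\subseteq H$ as follows. A class edge is in $R$ if it is bichromatic or backward. Any other edge is in $R$ if it lies in one of the sets $P_n$ or $R_n$ of some step. Then $R$ fits $c$ and contains all the sets $P_n$. Moreover, $R$ can be partitioned into closed sets, because class edges do not affect closedness.

\begin{claim}\label{heavy}
Consider step $\xi$, an uncountable rank $\nu$ and a vertex set $S$ of $H/W_\xi$. If a free or bichromatic arc of $\Gamma_\nu$ leaves $S$, then at least $\nu$ edges of $R$ leave $S$.
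\end{claim}
\begin{proof}
A bichromatic type in $\Gamma_\nu$ consists of at least $\nu$ bichromatic class edges, and these are in $R$. So let $xy$ be a free arc leaving $S$. It suffices to find $\mu$ edges for every uncountable regular $\mu\le\nu$.

By elementarity there is a fan $\mathcal F\in M_\xi$ from $x$ to $y$ of some size $\nu'\ge\nu$. We view its members as paths of $H$, and we may assume that their ends in $W_\xi$, if any, all have the same colour. Let $\theta=\operatorname{cf}(\nu')$. There is $\delta<\theta$ such that, for $\eta=\xi\oplus(\delta+1)$, the model $M_\eta$ contains a regular cardinal $\mu'$ with $\mu\le\mu'\le\nu'$. If $\nu'$ is regular, take $\mu'=\nu'$. Otherwise take a large enough term, with index $\delta$, of a cofinal $\theta$-sequence of regular cardinals that lies in $M_\xi$.

By Observation \ref{sum}, $|W_\eta\setminus W_\xi|<\theta$. Hence for every finite set, the interiors of $\nu'$ members of $\mathcal F$ avoid both this set and $W_\eta$. Call a set of $\mu'$ members of $\mathcal F$ a \textbf{sunflower} if they have equal length, their interiors avoid $W_\eta$ and form a $\Delta$-system, and each vertex of the kernel has the same position on all of them. By the $\Delta$-system lemma, the paths that belong to a sunflower form a supply at step $\eta$. By Lemma \ref{key}, one such path $P$ has only bichromatic edges and has its interior in $B_\eta$. It belongs to a sunflower in $M_\eta$.

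List the kernel as $z_1,\dots,z_j$ in the order of $P$, and put $z_0=x$ and $z_{j+1}=y$. Choose $i$ with $z_i\in S$ and $z_{i+1}\notin S$. Let $\mathcal S\in M_\eta$ consist of the $\mu'$ segments from $z_i$ to $z_{i+1}$ of the members of the sunflower.

Suppose that these segments are single edges. They are bichromatic, because their ends have the same colours as on $P$. They are class edges, being either parallel or covered by Proposition \ref{ends}. So they are all in $R$.

Otherwise their interiors are nonempty and pairwise disjoint. For $\varepsilon<\mu'$ let $\zeta=\eta\oplus(\varepsilon+1)$. By Observation \ref{sum}, the members of $\mathcal S$ whose interiors avoid $W_\zeta$ form a supply at step $\zeta$. So one of them lies in $R$ and has its interior in $B_\zeta$. This gives $\mu'$ different members of $\mathcal S$ in $R$, and each has an edge leaving $S$.
\end{proof}

\begin{claim}\label{block}
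Let $\mu$ be an infinite regular cardinal. Suppose that $x\sim_\mu y$, where $x,y\in W_\xi\cup B_\xi$ have distinct images $u,v$ in $H/W_\xi$. Then $\lambda(u,v;R/W_\xi)\ge\mu$.
\end{claim}
\begin{proof}
Let $S$ be a vertex set of $H/W_\xi$ with $u\in S$ and $v\notin S$. We show that at least $\mu$ edges of $R$ leave $S$.

For $\mu=\aleph_0$, use property 3 of Lemma \ref{key}. Either a free or bichromatic arc of $\Gamma_{\aleph_1}$ leaves $S$ and Claim \ref{heavy} applies, or infinitely many $P_n$ have an edge leaving $S$.

Now let $\mu$ be uncountable. The cardinal $\lambda=\lambda(u,v;H/W_\xi)$ lies in $M_\xi$ and is at least $\mu$. There is an uncountable rank $\nu$ with $\mu\le\nu\le\lambda$. Indeed, either $\lambda$ is a rank, or $M_\xi$ contains an $\omega$-sequence of regular cardinals cofinal in $\lambda$. Apply Proposition \ref{kernel}, property 2 of Lemma \ref{key} and Claim \ref{heavy}.
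\end{proof}

\begin{claim}\label{conn}
Let $\mu$ be an infinite regular cardinal and $S\subseteq V$. If $x\sim_\mu y$ for some $x\in S$ and $y\notin S$, then $|\out_R(S)|\ge\mu$.
\end{claim}
\begin{proof}
Suppose that $|\out_R(S)|<\mu$. Choose such a pair $x,y$ in $W_\xi\cup B_\xi$ with $\xi$ minimal. Then $x$ and $y$ are not both in $W_\xi$. By Claim \ref{block}, $R/W_\xi$ has $\mu$ edge-disjoint paths from the image of $x$ to the image of $y$ that avoid $\out_R(S)$. Each of them must contain the vertex that stands for $W_\xi$.

If $x\notin W_\xi$, then the initial segments of these paths end in $W_\xi\cap S$. So Proposition \ref{ends} gives $p\in W_\xi\cap S$ with $p\sim_\mu x$. If $x\in W_\xi$, let $p=x$. In the same way we find $q\in W_\xi\setminus S$ with $q\sim_\mu y$. The pair $p,q$ contradicts the minimality of $\xi$.
\end{proof}

\begin{prop}\label{balanced}
Every vertex set is balanced in $R$.
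\end{prop}
\begin{proof}
Otherwise, passing to the complement if necessary, we have $|\out_R(S)|<|\inn_R(S)|$ for some $S$. If $\out_R(S)$ is finite, then $S$ is a union of classes by Claim \ref{conn}. So $S$ is balanced in every closed set and hence in $R$, a contradiction. Thus $\mu=|\out_R(S)|^+$ is an uncountable regular cardinal, and $|\inn_R(S)|\ge\mu$.

Every edge of $R$ lies on a cycle of $R$. Indeed, it lies in a closed subset of $R$, and by Claim \ref{conn} any two vertices of a class are joined by paths of $R$ in both directions. Hence every edge in $\inn_R(S)$ has its head in a component of $H[S]$ that meets an edge of $\out_R(S)$, and its tail in such a component of $H-S$. It follows that $\mu$ of these edges have their heads in one component of $H[S]$ and their tails in one component of $H-S$.

Take a rooted spanning tree in each of the two components. Apply the $\Delta$-system lemma to the paths from the root to the heads, and then to the paths from the other root to the tails. This yields $x\in S$ and $y\notin S$ that are joined by $\mu$ edge-disjoint undirected paths. So $x\sim_\mu y$, contrary to Claim \ref{conn}.
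\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{ordered}]
For (i), take $c$ and $R$ from Proposition \ref{compact} and reverse $R$ by Lemma \ref{reach}. For (ii), take $c$ and $R$ from Section \ref{sec:cuts}. By Proposition \ref{balanced} and Theorem \ref{joo}, $R$ is a union of pairwise edge-disjoint cycles, and it fits $c$. If all local edge-connectivities of $H$ are finite, then all classes are singletons and $c$ uses at most four colours.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Let $\C$ be a maximal family of pairwise edge-disjoint generalized cycles of the given digraph $D$. Then $F=D\setminus\bigcup\C$ has no generalized cycle. Let $A'$ be the set of vertices at which a backward ray of $F$ ends, and let $A=V(D)\setminus A'$.

As $F$ is acyclic, it has no edge from $A'$ to $A$. The digraph $F[A]$ has no backward ray, so some well-order of $A$ makes all its edges forward. No ray of $F$ starts in $A'$, for it would extend to a double ray. So the converse of some well-order of $A'$ makes all edges of $F[A']$ forward. Put $A$ before $A'$. In the resulting linear order all edges of $F$ are forward. Moreover, there is no strictly increasing sequence indexed by $\Z$, since such a sequence would have an initial segment in $A$ or a final segment in $A'$.

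Apply Theorem \ref{ordered}(i) with this order, and colour the vertices outside $\bigcup\C$ arbitrarily. In the resulting reorientation of $D$ every monochromatic edge is forward. Hence there is no monochromatic cycle or double ray.
\end{proof}

\begin{rem}
If $D$ is locally finite, then every vertex is balanced in the set $R$ from Proposition \ref{compact}. By Proposition \ref{decomp}, the generalized cycles in Theorem \ref{mainA} can then be chosen pairwise edge-disjoint.
\end{rem}

\begin{proof}[Proof of Theorem \ref{mainB}]
Let $\C$ be a maximal family of pairwise edge-disjoint cycles of $D$, and let $H=\bigcup\C$. As $D\setminus H$ is acyclic, some linear order of $V(D)$ makes all its edges forward. Apply Theorem \ref{ordered}(ii), and colour the vertices outside $H$ arbitrarily. After the reversal every monochromatic edge of $D$ is forward, so the colour classes are acyclic. For the second statement, note that $\lambda(u,v;H)=\lambda(v,u;H)\le\min\{\lambda(u,v;D),\lambda(v,u;D)\}$.
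\end{proof}

\section{On prescribed orders and two colours}\label{sec:example}

\begin{prop}\label{example}
Theorem \ref{ordered}(ii) fails with two colours, even for a countable $H$ in which all vertices but one have finite degree.
\end{prop}
\begin{proof}
The vertices are $h$ and $a_n,a_n',p_n,p_n'$ for $n<\omega$. Order them so that $a_n<a_n'<p_m<h<p'_k$ for all $n,m,k$. For each $n$, the family $\C$ contains the following cycles, made edge-disjoint by using parallel edges:
\begin{itemize}
\item six 2-cycles on $\{a_n,a_n'\}$, six on $\{p_n,p_n'\}$ and one on $\{p_n,p'_{n+1}\}$;
\item two copies of $h\,p'_{n+1}\,p_{n+1}\,a_n\,p_n\,h$ and two copies of $h\,p'_{n+1}\,p_{n+1}\,a'_n\,p_n\,h$.
\end{itemize}
Suppose that a union $R$ of edge-disjoint cycles fits a two-colouring $c$. If $c(p_n)=c(p_n')$, then at least six edges of $R$ leave $p_n'$ and at most five enter it. So $c(p_n)\ne c(p'_n)$, and likewise $c(a_n)\ne c(a'_n)$.

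Exactly two of the four backward edges from $p_{n+1}$ to $\{a_n,a_n'\}$ are monochromatic. So are exactly two of the four forward edges from $\{a_n,a_n'\}$ to $p_n$. As $\{a_n,a_n'\}$ is balanced in $R$, exactly two edges of each of these groups are in $R$.

Let $f_n$ be the net number of edges of $R$ going from $\{p_{n+1},p'_{n+1}\}$ to $\{a_n,a_n',p_n\}$. Then $f_n\in\{1,2,3\}$. If $c(p_n)\ne c(p_{n+1})$, then the 2-cycle on $\{p_n,p'_{n+1}\}$ is monochromatic and $f_n=3$. Let $i_n$ and $o_n$ count the edges of $R$ from $h$ to $p_n'$ and from $p_n$ to $h$, respectively. Then $f_n=f_{n-1}+o_n-i_n$ for $n\ge1$. All edges at $h$ are forward, so $o_n=0$ if $c(p_n)=c(h)$, and $i_n=0$ otherwise.

If $i_n>0$ for some $n$, then $c(p_n)=c(h)$ and $f_n<3$. By induction, $c(p_m)=c(h)$, $o_m=0$ and $f_m<3$ for all $m\ge n$. So $h$ has out-degree zero or finite in-degree in $R$. In either case only finitely many of the cycles forming $R$ pass through $h$, and for large $n$ none of them contains an edge counted by $f_n$. But the edges counted by $f_n$ form a cut of $H-h$, so every other cycle contributes $0$ to $f_n$. This contradicts $f_n\ge1$.
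\end{proof}

\section{Open problems}\label{sec:open}

Question \ref{QE} remains open, even for locally finite digraphs. Proposition \ref{example} does not refute it, because there the order is fixed. For prescribed orders, the optimal number of colours is between three and nine, and it is three or four when all local edge-connectivities are finite.

\begin{ques}
Does Theorem \ref{ordered}(ii) hold with three colours?
\end{ques}

When double rays are involved, our proof of Theorem \ref{mainA} gives no uniform bound on how often an edge changes.

\begin{ques}
Is there an absolute constant $k$ such that the sequence in Theorem \ref{mainA} can always be chosen to change each edge at most $k$ times?
\end{ques}

\end{document}
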